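\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\CD}{\mathrm{CD}}
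\newcommand{\ones}{\mathbf 1}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\um}{\operatorname{um}}
\allowdisplaybreaks[2]

\title[A volume sphere theorem for graphs]{A volume sphere theorem for graphs with positive Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ding, Liu and Zhou proved that a connected graph $G=(V,E)$ of maximum degree $d$ whose unnormalized Laplacian satisfies $\CD(2,\infty)$ has at most $2^d$ vertices. We describe the graphs with more than half this number. For every $\eta>0$ there is a finite list of graphs, independent of $d$, such that
\[
 |V|\ge\left(\tfrac12+\eta\right)2^d
\]
forces $G$ to be the Cartesian product of a hypercube and a graph from the list. The threshold $1/2$ is optimal. In particular, there is an absolute constant $\eps_0>0$ such that $|V|>(1-\eps_0)2^d$ holds only for the hypercube.
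\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Among closed manifolds $M^n$ with $\operatorname{Ric}\ge n-1$, the round sphere has the largest volume, and this extremal property is stable. If
\[
 \operatorname{Vol}(M)\ge(1-\eps(n))\operatorname{Vol}(\mathbb S^n),
\]
then $M$ is close to $\mathbb S^n$ and diffeomorphic to it, by the work of Perelman, Colding, and Cheeger and Colding \cite{Perelman,Colding,CheegerColding}. Volume greater than half that of the sphere already makes $M$ simply connected, while real projective space has exactly half. We prove a sphere theorem for graphs, with the hypercube $H_d$ as the model. Its constants do not depend on $d$, and it gives an exact product decomposition down to the threshold one half.

\subsection{Bakry--\'Emery curvature and the hypercube}
The condition $\CD(K,\infty)$ of Bakry and \'Emery \cite{BE} expresses a lower Ricci bound through the Laplacian alone, so it makes sense on graphs \cite{LinYau,CLP}. For the unnormalized Laplacian, every hypercube satisfies $\CD(2,\infty)$. Liu, M\"unch and Peyerimhoff \cite{LMP} characterized $H_d$, among such graphs of maximum degree $d$, by maximal diameter and by maximal multiplicity of the eigenvalue $2$. Liu and Zhou \cite{LiuZhou} proved a quantitative form of the spectral statement for weighted graphs with fixed degree bounds. Ding, Liu and Zhou described the graphs whose first eigenvalue is exactly $2$ \cite{DLZbundle,DLZsharp}.

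The same three authors recently found the analogue of Bishop's theorem \cite[Theorem~1.2]{DLZ}: if $G=(V,E)$ satisfies $\CD(2,\infty)$ and has average degree $\bar d=2|E|/|V|$, then
\begin{equation}\label{eq:bishop}
 |V|\le2^{\bar d},\qquad\text{with equality only for hypercubes.}
\end{equation}
This leaves open what a graph of nearly maximal volume looks like. For each fixed $d$ there are finitely many graphs to consider, so the question concerns large $d$. There, \eqref{eq:bishop} does not even exclude a graph with $2^d-1$ vertices.

\subsection{Main results}
All graphs are finite, connected and simple, and curvature refers to the unnormalized Laplacian. We write $\bx$ for the Cartesian product and $H_0$ for the one-vertex graph.

\begin{theorem}[Structure above half the maximal volume]\label{thm:main}
For every $\eta>0$ there is a finite family $\mathcal F_\eta$ of graphs with the following property. If $G$ satisfies $\CD(2,\infty)$ and
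\[
 |V|\ge\left(\tfrac12+\eta\right)2^{\bar d},
\]
then $G\cong H_n\bx G'$ for some $n\ge0$ and some $G'\in\mathcal F_\eta$.
\end{theorem}

Since $\bar d\le d$, the theorem applies when $|V|\ge(\frac12+\eta)2^d$. It then gives $n\ge d-C(\eta)$, so the diameter and the multiplicity of the eigenvalue $2$ are both at least $d-C(\eta)$. The statement fails for $\eta=0$, because folded cubes have $2^{d-1}$ vertices and no factor $K_2$. The factor $G'$ cannot be omitted either; see Example~\ref{ex:sharp}.

\begin{corollary}[Volume sphere theorem]\label{cor:gap}
There is an absolute constant $\eps_0>0$ such that every graph satisfying $\CD(2,\infty)$ and $|V|>(1-\eps_0)2^{\bar d}$ is a hypercube. More generally, for each $\eta>0$ the ratio $|V|/2^{\bar d}$ takes only finitely many values in $[\frac12+\eta,1]$ on graphs satisfying $\CD(2,\infty)$.
\end{corollary}

The exact decomposition comes from a splitting theorem in which neither the degree nor the volume appears. Let $P_t$ be the heat semigroup and $\Var$ the variance under the uniform measure. The Lichnerowicz bound gives $\Var(P_3h)\le\ee^{-12}$ whenever $|h|\le1$, and a coordinate of the hypercube attains it.

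\begin{theorem}[Almost splitting implies splitting]\label{thm:splitting}
There is an absolute constant $\eps_1>0$ with the following property. If $G$ satisfies $\CD(2,\infty)$ and some $h:V\to[-1,1]$ has
\[
 \Var(P_3h)\ge(1-\eps_1)\ee^{-12},
\]
then $G\cong K_2\bx G'$ for some graph $G'$. In particular, this holds if $V$ has a partition into two equal parts joined by at most $(1+\eps_1/12)|V|/2$ edges.
\end{theorem}

We also obtain a purely combinatorial consequence. A \emph{$(0,2)$-graph} is a graph in which any two distinct vertices have either $0$ or $2$ common neighbors. Mulder \cite{Mulder} proved that such a graph is regular, and that for degree $d$ it has at most $2^d$ vertices, with equality only for $H_d$.

\begin{corollary}\label{cor:02}
For every $\eta>0$, each $(0,2)$-graph of degree $d$ with at least $(\frac12+\eta)2^d$ vertices is the product of a hypercube and one of finitely many $(0,2)$-graphs. The finite list does not depend on $d$.
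\end{corollary}

We do not determine the families $\mathcal F_\eta$ or the best value of $\eps_0$.

\subsection{Proof strategy and related work}
The proof of \eqref{eq:bishop} in \cite{DLZ} writes the deficit $k=\bar d\log2-\log|V|$ as an integral over time of an average over edges. We start from this identity and take three steps.

First, when $k$ is bounded and $\bar d$ is large, a typical edge can be transported across squares along the random walk, for longer than the mixing time. Second, the transported edge may depend on the path and not only on its endpoints. We show that two independent paths with the same endpoints give the same result with probability at least $\ee^{-k}-o(1)$. This replaces the Riemannian argument of applying the volume bound to a covering space; no covering graph with a curvature bound is available here. If $\ee^{-k}>1/2$, a majority rule then produces an approximate coordinate function on $G$. Third, averages cannot detect defects on an exponentially small set of vertices. Theorem~\ref{thm:splitting} excludes such defects: heat flow followed by rounding reduces the error of an approximate coordinate by a fixed factor, so the best one has no error.

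Squares were used to transport edges in the exact equality case in \cite{DLZbundle}, and coupling by parallel transport underlies Ollivier's curvature \cite{Ollivier}. Theorem~\ref{thm:splitting} is related to the Friedgut--Kalai--Naor theorem \cite{FKN}, in which the graph is known to be a hypercube. Its rounding step resembles threshold dynamics \cite{MBO}. That step needs the expansion of small sets. The log-Sobolev inequality of Salez and Youssef \cite{SalezYoussef} loses a factor depending on the degree, so we prove a weak degree-free substitute. In the smooth setting, the Fisher information of the heat kernel has recently been applied to volume growth and almost splitting \cite{Ge,ChowKoirala}.

\section{Preliminaries}\label{sec:prelim}
Let $N(x)$ be the set of neighbors of $x$ and $\pi$ the uniform probability measure on $V$. Put
\begin{gather*}
 Lf(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad
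 \Gamma(f,g)(x)=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),\\
 \Gamma(f)=\Gamma(f,f),\qquad
 \Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad Q(f)=\Gamma_2(f)-2\Gamma(f).
\end{gather*}
The condition $\CD(2,\infty)$ says that $Q(f)\ge0$ for every $f$. We assume it, together with $|V|\ge2$, in Sections~\ref{sec:prelim}--\ref{sec:proof} and in the appendix. Write $\cE(f,g)=\E_\pi\Gamma(f,g)$, $\cE(f)=\cE(f,f)$ and $P_t=\ee^{tL}$. The heat kernel is $p_t^x(z)=p_t(x,z)$. The letter $C$ denotes absolute constants that may change from line to line.

The following estimates are standard; see \cite[Lemma~2.3]{DLZ} and \cite[Proposition~1.3]{LMP}. The nonzero eigenvalues of $-L$ are at least $2$, and for $t>0$,
\begin{align}
 \Gamma(P_tf)&\le\ee^{-4t}P_t\Gamma(f),\label{eq:gradient}\\
 \Gamma(P_tf)&\le\gamma_t\bigl(P_t(f^2)-(P_tf)^2\bigr),\qquad \gamma_t=\frac2{\ee^{4t}-1}.\label{eq:reverse}
\end{align}
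Call a function $g$ \emph{tame} if $\Gamma(g)\le2.001$ on $V$. By \eqref{eq:reverse},
\begin{equation}\label{eq:tame}
 \ee^{2t}P_th\text{ is tame whenever }|h|\le1\text{ and }t\ge3.
\end{equation}
An edge is \emph{steep} for $g$ if $g$ changes by at least $3/2$ along it. A tame function has at most one steep edge at each vertex.

We write $H$ for entropy, $\D(p\Vert q)$ for relative entropy, and $\chi^2(p\Vert q)=\sum(p-q)^2/q$; see \cite{CoverThomas}. For an edge $e=\{x,y\}$ and $t>0$, set
\begin{equation}\label{eq:contrast}
 J_t(e)=\D(p_t^x\Vert p_t^y)+\D(p_t^y\Vert p_t^x),\qquad
 \nu=\frac{p_t^x+p_t^y}2,\qquad u=\frac{p_t^x-p_t^y}{p_t^x+p_t^y}.
\end{equation}

\begin{proposition}[{\cite[Propositions~3.2 and~4.1, Lemma~4.2]{DLZ}}]\label{prop:DLZ}
Let $W=u^2/(1-u^2)$ and $\ph(w)=\int_0^1w\,(1+(1-s^2)w)^{-1}\dd s$. Then
\[
 \E_\nu W\le\frac1{\ee^{4t}-1},\qquad J_t(e)=4\E_\nu\ph(W),\qquad
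 \frac{\dd}{\dd t}\sum_x\pi(x)H(p_t^x)=\frac1{|V|}\sum_{e\in E}J_t(e).
\]
\end{proposition}

Since $\ph$ is increasing and concave, $J_t(e)$ is at most
\[
 J_t^*:=4\ph\left(\frac1{\ee^{4t}-1}\right)=4\ee^{-2t}\artanh(\ee^{-2t})\ge4\ee^{-4t}.
\]
Put $\delta_t(e)=J_t^*-J_t(e)\ge0$, and let $\delta_t$ be its average over $e\in E$. As $\int_0^\infty J_t^*\dd t=2\log2$, integration gives the deficit identity of \cite{DLZ} and a mixing estimate:
\begin{gather}
 k:=\bar d\log2-\log|V|=\frac{\bar d}2\int_0^\infty\delta_t\dd t,\label{eq:deficit}\\
 \sum_x\pi(x)\D(p_t^x\Vert\pi)\le\frac{\bar d}2\int_t^\infty J_s^*\dd s\le C\bar d\,\ee^{-4t}\qquad(t\ge1).\label{eq:mixing}
\end{gather}

\begin{lemma}\label{lem:contrast}
For every edge $e$ and every $t>0$,
\[
 0\le1-\ee^{4t}\E_\nu u^2\le\ee^{4t}\delta_t(e),\qquad
 0\le1-\ee^{2t}\E_\nu|u|\le\ee^{4t}\sqrt{\delta_t(e)}.
\]
\end{lemma}
\begin{proof}
Put $\psi(w)=w/(1+w)$, $b=1/(\ee^{4t}-1)$ and $r=\ee^{-2t}$, so that $\psi(W)=u^2$ and $\psi(b)=r^2$. Differentiation under the integral gives $\ph'\ge\psi'>0$ and $\ph''\le\frac23\psi''$. Thus $\ph-\frac23\psi$ is increasing and concave, and Jensen's inequality yields $r^2-\E_\nu u^2\le\frac38\delta_t(e)$. Moreover,
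\[
 \psi(b)+\psi'(b)(W-b)-\psi(W)=(1+W)(u^2-r^2)^2\ge r^2(|u|-r)^2.
\]
Taking expectations gives $r^2-\E_\nu u^2\ge r^2\E_\nu(|u|-r)^2\ge0$. Both assertions follow.
\end{proof}

\section{Squares and the splitting theorem}\label{sec:splitting}
Let $x\sim\bar x$. We say that $y\in N(x)\setminus\{\bar x\}$ and $\bar y\in N(\bar x)\setminus\{x\}$ are \emph{matched} for $(x,\bar x)$ if
\[
 N(y)\cap N(\bar x)=\{x,\bar y\},\qquad N(\bar y)\cap N(x)=\{\bar x,y\}.
\]
Each element of either set is matched with at most one element of the other. The relation is symmetric: if $y,\bar y$ are matched for $(x,\bar x)$, then $y\sim\bar y$, and $x,\bar x$ are matched for $(y,\bar y)$. Let $\um(x,\bar x)$ be the number of unmatched elements of $N(x)\setminus\{\bar x\}$ plus the number of unmatched elements of $N(\bar x)\setminus\{x\}$.

\begin{lemma}\label{lem:squares}
If $g$ is tame, $x\sim\bar x$ and $|g(x)-g(\bar x)|\ge1.99$, then
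\[
 \um(x,\bar x)\le2Q(g)(x)+2Q(g)(\bar x).
\]
\end{lemma}
\begin{proof}
Along every other edge at $x$ or $\bar x$, the function $g$ changes by less than $0.21$. Hence $x$ and $\bar x$ have no common neighbor, and every edge between $N(x)\setminus\{\bar x\}$ and $N(\bar x)\setminus\{x\}$ is steep. These edges are therefore pairwise disjoint, and the two ends of each are matched.

Consequently, an unmatched $z\in N(\bar x)\setminus\{x\}$ is at distance two from $x$, with $\bar x$ as the only common neighbor. The value $g(z)$ then enters $Q(g)(x)$ only through the term
\[
 \tfrac14\bigl(g(z)-2g(\bar x)+g(x)\bigr)^2>\tfrac12.
\]
Changing $g(z)$ to $2g(\bar x)-g(x)$ for all such $z$ removes these terms and leaves a nonnegative quantity. So there are at most $2Q(g)(x)$ such $z$. Now exchange $x$ and $\bar x$.
\end{proof}

\begin{lemma}[Small sets expand]\label{lem:small}
For every $A\ge1$ there is $s_A>0$, depending only on $A$, with the following property. If $v:V\to[0,1]$ satisfies $s:=\pi(v>0)\le s_A$ and $\cE(v)\le As$, then $\pi(v=1)\le s/A$.
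\end{lemma}
The proof is given in Appendix~\ref{sec:small}.

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Let $h$ maximize $\Var(P_3h)$ on $[-1,1]^V$. By convexity we may assume that $h$ takes values in $\{\pm1\}$. Write $\ee^{12}\Var(P_3h)=1-\alpha$, so $0\le\alpha\le\eps_1$. We show that $\alpha=0$ if $\eps_1$ is small.

The function $g=\ee^6P_3(h-\E_\pi h)$ is tame by \eqref{eq:tame}. Let $a_j$ be the coefficients of $h$ in an orthonormal basis of eigenfunctions of $-L$ with eigenvalues $\lambda_j\ge2$, $j\ge1$, completed by the constant function. With $r_j=\ee^{-3(\lambda_j-2)}\le1$,
\begin{equation}\label{eq:gh}
 \E_\pi(g-h)^2=(\E_\pi h)^2+\sum_{j\ge1}(1-r_j)^2a_j^2\le(\E_\pi h)^2+\sum_{j\ge1}(1-r_j^2)a_j^2=\alpha.
\end{equation}
Let $\rho=\bigl||g|-1\bigr|$ and $v=\min\{1,(8\rho-1)_+\}$. Then $s=\pi(v>0)\le64\alpha$. Only edges meeting $\{v>0\}$ contribute to $\cE(v)$, and $v$ is an $8$-Lipschitz function of $g$, so $\cE(v)\le257s$. Lemma~\ref{lem:small} with $A=10^5$ gives, for small $\eps_1$,
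\begin{equation}\label{eq:beta}
 \beta:=\pi(\rho>\tfrac14)\le64\cdot10^{-5}\alpha.
\end{equation}

Now round $g$ to $f=\max\{-1,\min\{1,4g/3\}\}$. It equals $\pm1$ on the sets $V_\pm=\{|g\mp1|\le\frac14\}$. Let $p\le q$ be the measures of these two sets. Then $p+q=1-\beta$, and $p\ge\frac14$ by \eqref{eq:gh} for small $\eps_1$. Edges between $V_+$ and $V_-$ are steep for $g$, so there are at most $p|V|$ of them. Every other edge along which $f$ changes meets $\{\rho>\frac14\}$. Hence
\[
 \cE(f)\le4p+8\beta,\qquad\Var f\ge4pq.
\]
The inequality $\cE(f)\ge2\Var f$ gives $q\le\frac12+4\beta$, and thus $p\ge\frac12-5\beta$. Therefore $\Var f\ge1-20\beta$ and $\cE(f)\le2+8\beta$. Using $\ee^{-x}\ge1-x$ in the spectral expansion,
\begin{equation}\label{eq:linearize}
 \ee^{12}\Var(P_3f)\ge\Var f-6\bigl(\cE(f)-2\Var f\bigr),
\end{equation}
and the right side is at least $1-308\beta$. The maximality of $h$ and \eqref{eq:beta} give $\alpha\le308\beta\le\alpha/2$. So $\alpha=0$.

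It follows that $Lh=-2h$, that is, every vertex $x$ has exactly one neighbor $\bar x$ of the opposite sign. Then $\Gamma(h)=2$ and $Q(h)=0$, so $\um(x,\bar x)=0$ by Lemma~\ref{lem:squares}. Thus $x\mapsto\bar x$ is an isomorphism between the subgraphs induced on $\{h=1\}$ and $\{h=-1\}$, and $G\cong K_2\bx G'$.

For the last assertion, apply \eqref{eq:linearize} to the function equal to $1$ and $-1$ on the two parts. It has variance $1$ and energy at most $2+\eps_1/6$.
\end{proof}

\section{Parallel transport along the random walk}\label{sec:transport}
A \emph{label over $x$} is a triple $\lambda=(x,\bar x,\sigma)$ with $\bar x\sim x$ and $\sigma\in\{\pm1\}$. One should think of a local coordinate that equals $\sigma$ at $x$ and $-\sigma$ at $\bar x$. Let $\cL$ be the set of labels.

Define a Markov process $(X_t,\bar X_t,\sigma_t)$ as follows. From a label $(x,\bar x,\sigma)$ it makes each of these jumps at rate one:
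\begin{enumerate}[label=(\roman*)]
\item to $(\bar x,x,-\sigma)$;
\item to $(y,\bar y,\sigma)$, for each matched pair $y,\bar y$;
\item to $(y,\bar x,\sigma)$ for each unmatched $y\in N(x)\setminus\{\bar x\}$, and to $(x,\bar y,\sigma)$ for each unmatched $\bar y\in N(\bar x)\setminus\{x\}$.
\end{enumerate}
Let $\zeta$ be the time of the first jump of type (iii). After $\zeta$, let $X$ and $\bar X$ be independent random walks, and let $\sigma$ change sign independently at rate one. With respect to the joint filtration, $X$ and $\bar X$ are both random walks with generator $L$, and $\sigma$ changes sign at rate one.

Put $\Lambda_t=(X_t,\bar X_t,\sigma_t)$ for $t<\zeta$, and $\Lambda_t=\dagger$ otherwise. The rates in (i) and (ii) are symmetric. Hence
\[
 \tilde p_t(\lambda,\lambda')=\Pp_\lambda(\Lambda_t=\lambda')\qquad(\lambda,\lambda'\in\cL)
\]
is the kernel of a symmetric sub-Markov semigroup $\tilde P_t$. If $\lambda$ lies over $x$, then
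\begin{equation}\label{eq:fiber}
 \sum_{\lambda'\text{ over }z}\tilde p_t(\lambda,\lambda')\le p_t(x,z).
\end{equation}

For $t>0$ and $\phi:V\to\mathbb R$, put
\begin{equation}\label{eq:omega}
 g_s=\ee^{2(t-s)}P_{t-s}\phi,\qquad \omega_s=\sigma_s\bigl(g_s(X_s)-g_s(\bar X_s)\bigr)\qquad(0\le s\le t).
\end{equation}
Then $\omega_{s\wedge\zeta}$ \emph{is a martingale}. Indeed, a jump of type (i) does not change $\sigma(g(x)-g(\bar x))$, while the remaining jumps give it the drift $\sigma((L+2)g(x)-(L+2)g(\bar x))$. This is cancelled by $\partial_sg_s=-(L+2)g_s$.

In the rest of this section and in Section~\ref{sec:holonomy}, $G$ runs through a sequence of graphs with
\begin{equation}\label{eq:standing}
 \bar d\to\infty,\qquad k\le1,\qquad T:=\tfrac14\log\bar d,
\end{equation}
and $o(1)$ refers to this limit. Under $\Pp$, the initial label is uniform on $\cL$. Under $\Pp'$, the vertex $X_0$ has law $\pi$ and the initial label is uniform over $X_0$. By the symmetry of $\tilde p_t$,
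\begin{equation}\label{eq:subinvariant}
 \Pp(\Lambda_t=\lambda)\le1/|\cL|\qquad(\lambda\in\cL).
\end{equation}

\begin{lemma}[Survival]\label{lem:survival}
We have $\Pp(\zeta\le t)\le C(1+t)\bar d^{-1/2}$ for $t\ge0$, and $\|\Pp-\Pp'\|_{\mathrm{TV}}\le C\bar d^{-1/4}$.
\end{lemma}
\begin{proof}
By \eqref{eq:deficit}, we can fix $t\in[4,5]$ with $\delta_t\le2/\bar d$. Fix $\lambda=(x,\bar x,1)$, and use the notation \eqref{eq:contrast} with $y=\bar x$. Put $\eps=1-\ee^{2t}\E_\nu|u|$. We claim that
\begin{equation}\label{eq:survival}
 \Pp_\lambda(\zeta\le1)\le C\eps.
\end{equation}
We may assume $\eps\le1/400$. In \eqref{eq:omega}, take $\phi:V\to\{\pm1\}$ with $\phi u=|u|$. Then $\omega_0=2(1-\eps)\ge1.995$, and $g_s$ is tame for $s\le1$.

Since $(\partial_s+L)\Gamma(g_s)=2Q(g_s)\ge0$, the process $S_s=\Gamma(g_s)(X_s)+\Gamma(g_s)(\bar X_s)$ is a submartingale. So $a(s)=\E_\lambda S_s$ is nondecreasing, and $a(0)\ge\omega_0^2$. Add the identity
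\[
 P_t(\phi^2)-(P_t\phi)^2=2\int_0^tP_s\Gamma(P_{t-s}\phi)\dd s
\]
at $x$ and at $\bar x$. As $(P_t\phi(x))^2+(P_t\phi(\bar x))^2\ge\ee^{-4t}\omega_0^2/2$, we obtain
\[
 2\int_0^t\ee^{-4(t-s)}\bigl(a(s)-\omega_0^2\bigr)\dd s\le2-\frac{\omega_0^2}2\le4\eps.
\]
By monotonicity, $a(1)\le\omega_0^2+9\eps$.

Let $\tau$ be the minimum of $1$, $\zeta$, and the first time at which $|\omega_s-\omega_0|\ge1/200$. Lemma~\ref{lem:squares} applies before $\tau$, so
\[
 \Pp_\lambda(\tau=\zeta)=\E_\lambda\int_0^\tau\um(X_s,\bar X_s)\dd s\le a(1)-a(0)\le9\eps.
\]
If $\tau<\zeta$, then $\omega_\tau^2\le S_\tau$. If $\tau=\zeta$, then $X_\tau$ and $\bar X_\tau$ have a common neighbor, and $\omega_\tau^2\le17$. Optional stopping gives
\[
 \E_\lambda(\omega_\tau-\omega_0)^2=\E_\lambda\omega_\tau^2-\omega_0^2\le a(1)-\omega_0^2+153\eps\le162\eps.
\]
Chebyshev's inequality now proves \eqref{eq:survival}.

The law of $\zeta$ does not depend on $\sigma_0$. Averaging \eqref{eq:survival} and using Lemma~\ref{lem:contrast}, we get $\Pp(\zeta\le1)\le C\bar d^{-1/2}$. The Markov property and \eqref{eq:subinvariant} extend this to the first assertion.

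Under $\Pp$, the vertex $X_0$ has density $\rho(x)=|N(x)|/\bar d$ with respect to $\pi$. The quantity $\Pp(X_0=x,X_1=y,\zeta>1)$ is symmetric in $x,y$ and is at most $\rho(x)\pi(x)p_1(x,y)$. It is therefore at most $\sqrt{\rho(x)\rho(y)}\,\pi(x)p_1(x,y)$. Summing,
\[
 \Pp(\zeta>1)\le\E_\pi\bigl[\sqrt\rho\,P_1\sqrt\rho\,\bigr]\le1-(1-\ee^{-2})\Var\sqrt\rho.
\]
Finally, $\|\Pp-\Pp'\|_{\mathrm{TV}}=\frac12\E_\pi|\rho-1|\le(\Var\sqrt\rho)^{1/2}$ by Cauchy--Schwarz.
\end{proof}

Well before time $T$, the transported label is essentially determined by the initial label and the endpoint of the path. It will be important that the error is linear in the deficit. Put
\[
 \kappa(s)=\bar d\int_{s+3}^{s+4}\delta_t\dd t\le2.
\]

\begin{lemma}[Prediction]\label{lem:prediction}
For large $\bar d$ and $0\le s\le2T$, there is a map $\hat\Lambda_s:\cL\times V\to\cL$ such that
\[
 \beta(s):=\Pp\bigl(\Lambda_s\ne\hat\Lambda_s(\Lambda_0,X_s)\bigr)\le C\ee^{4(s-T)}\kappa(s)+\bar d^{-1/5}.
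\]
\end{lemma}
\begin{proof}
Choose $t\in[s+3,s+4]$ with $\delta_t\le\kappa(s)/\bar d$. Fix $\lambda=(x,\bar x,1)$, the other sign being symmetric. Use \eqref{eq:contrast} for $e=\{x,\bar x\}$ with $y=\bar x$. Define $m:V\to[-1,1]$ by requiring, for every $\phi$,
\[
 2\E_\nu[m\phi]=\E_\lambda\bigl[\sigma_t(\phi(X_t)-\phi(\bar X_t));\,t<\zeta\bigr]=\E_\lambda[\omega_t;\,t<\zeta].
\]
Since $\omega_0=2\ee^{2t}\E_\nu[u\phi]$, the martingale property gives
\[
 2\E_\nu\bigl[(\ee^{2t}u-m)\phi\bigr]=\E_\lambda[\omega_\zeta;\,\zeta\le t].
\]
On $\{\zeta\le t\}$ we have
\[
 \omega_\zeta^2\le C\bigl(P_{t-\zeta}(\phi^2)(X_\zeta)+P_{t-\zeta}(\phi^2)(\bar X_\zeta)\bigr).
\]
For $t-\zeta\le1$ this is Jensen's inequality. For $t-\zeta>1$ it follows from \eqref{eq:reverse}, because $X_\zeta$ and $\bar X_\zeta$ have a common neighbor. The strong Markov property then gives $\E_\lambda[\omega_\zeta^2;\zeta\le t]\le C\E_\nu\phi^2$. By Cauchy--Schwarz and duality,
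\[
 \|\ee^{2t}u-m\|_{L^2(\nu)}\le C\,\Pp_\lambda(\zeta\le t)^{1/2}.
\]
Together with Lemma~\ref{lem:contrast} and $|m|\ge m^2$, this shows that
\begin{equation}\label{eq:predict}
 \eps:=1-\E_\nu|m|\le\ee^{4t}\delta_t(e)+C\,\Pp_\lambda(\zeta\le t)^{1/2}.
\end{equation}

Now take $\phi:V\to\{\pm1\}$ with $\phi m=|m|$. Then $\omega_t\in\{0,\pm2\}$ and $\E_\lambda[\omega_t;t<\zeta]=2(1-\eps)$, so $\Pp_\lambda(t<\zeta,\,\omega_t=2)\ge1-\eps$. On the time interval $[s,t]$ we have $|\omega|\le2\ee^8$. The martingale property therefore gives $\E_\lambda[|\omega_s-2|;s<\zeta]\le C\eps$. Hence, with probability at least $1-C\eps$, both $s<\zeta$ and $\omega_s\ge3/2$ hold.

On that event, $\{X_s,\bar X_s\}$ is the unique steep edge of the tame function $g_s$ at $X_s$, and $\sigma_s$ is the sign of $g_s(X_s)-g_s(\bar X_s)$. This recovers $\Lambda_s$ from $\lambda$ and $X_s$, and defines $\hat\Lambda_s$ (arbitrarily at vertices with no steep edge). Average \eqref{eq:predict} over $\lambda$ and apply Lemma~\ref{lem:survival}.
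\end{proof}

\section{An entropy estimate for the holonomy}\label{sec:holonomy}
After time $T$ the endpoints need no longer determine the label. For a random variable $Y$ with finitely many values and a given time $\theta$, let
\[
 \Col(Y)=\E'\sum_y\Pp'(Y=y\mid\Lambda_0,X_\theta)^2.
\]
This is the probability that two copies of $Y$ agree when they are independent given $(\Lambda_0,X_\theta)$.

\begin{proposition}\label{prop:holonomy}
Assume \eqref{eq:standing}. For every fixed $j\ge0$ and $\theta=T+j$,
\[
 \Col(\Lambda_\theta)\ge\ee^{-k}-o(1).
\]
\end{proposition}
\begin{proof}
Fix an integer $R\ge2$ and numbers $\eps\in(0,1)$ and $s_1>0$. Let $c:\cL\cup\{\dagger\}\to\{1,\dots,R\}$ be any map. The $o(1)$ terms below may depend on $j,R,\eps,s_1$, but are uniform in $c$. All probabilities refer to $\Pp'$.

\smallskip\noindent\emph{Step 1: cutting the path.}
For $0\le s\le\theta$, put
\[
 Y_s=c\Bigl(\hat\Lambda_{\theta-s}\bigl(\hat\Lambda_s(\Lambda_0,X_s),X_\theta\bigr)\Bigr).
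\]
This is a function of $(\Lambda_0,X_s,X_\theta)$. The Markov property, \eqref{eq:subinvariant} and Lemma~\ref{lem:survival} give
\begin{equation}\label{eq:Ys}
 \Pp'\bigl(Y_s\ne c(\Lambda_\theta)\bigr)\le\beta(s)+\beta(\theta-s)+C\bar d^{-1/4}.
\end{equation}
By \eqref{eq:deficit}, there is a time $n\in[T-2\sqrt T,T-\sqrt T]$ with $\kappa(n)+\kappa(n+1)=o(1)$. Then $\theta-n\to\infty$ and $\ee^{4(\theta-n)}=\bar d^{\,o(1)}$. By Lemma~\ref{lem:prediction}, the bound \eqref{eq:Ys} is $o(\ee^{-4(\theta-n)})$ for $s=n$ and for $s=n+1$. Put $B=\{Y_n\ne Y_{n+1}\}$. We can thus choose $b_*>0$ with
\begin{equation}\label{eq:bstar}
 \Pp'(B)=o(b_*),\qquad b_*=o\bigl(\ee^{-4(\theta-n)}\bigr).
\end{equation}
Let $Y$ be obtained from $Y_{n+1}$ by replacing it, independently with probability $\eps$, by a uniform element of $\{1,\dots,R\}$.

Given $\Lambda_0$, which we suppress from the notation, define for $s\le n$
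\[
 M_s(x,z)=\Pp'(Y\in\cdot\mid X_s=x,X_\theta=z),\qquad
 b_s(x,z)=\Pp'(B\mid X_s=x,X_\theta=z).
\]
Every entry of the probability vector $M_s(x,z)$ is at least $\eps/R$.

\smallskip\noindent\emph{Step 2: a reverse Poincar\'e inequality with the sharp constant.}
For $\phi:V\times\{1,\dots,R\}\to\mathbb R$, let $K_s\phi(x)=\E'[\phi(X_\theta,Y)\mid X_s=x]$, so $K_s\phi=P_{n-s}K_n\phi$. Write $\|\cdot\|_{s,x}$ for the $L^2$ norm given $X_s=x$. We claim that if $\phi(z,\cdot)$ is constant for every $z$ with $b_s(x,z)>b_*$, then
\begin{equation}\label{eq:lifted}
 \Gamma(K_s\phi)(x)\le(2+o(1))\,\ee^{-4(\theta-s)}\|\phi(X_\theta,Y)\|_{s,x}^2,
\end{equation}
uniformly in $s\le s_1$, $x$, $\phi$ and $\Lambda_0$.

Let $\phi_\eps(z,\cdot)$ be $(1-\eps)\phi(z,\cdot)$ plus $\eps$ times the mean of $\phi(z,\cdot)$. Let $O(z)$ be the oscillation of $\phi(z,\cdot)$. View $Y_n$ and $Y_{n+1}$ as functions of two vertices. For a fixed vertex $w$ we have $K_n\phi=P_{\theta-n}f_w+P_1\psi_w$ on $V$, where
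\[
 f_w(z)=\phi_\eps(z,Y_n(w,z)),\qquad
 \psi_w(w')=\sum_zp_{\theta-n-1}(w',z)\bigl[\phi_\eps(z,Y_{n+1}(w',z))-f_w(z)\bigr].
\]
Apply \eqref{eq:reverse} at $w$ to each term. Since $\phi_\eps(X_\theta,Y_n)$ and $\phi_\eps(X_\theta,Y_{n+1})$ differ by at most $O(X_\theta)\ones_B$, Jensen's inequality gives
\[
 \sqrt{\Gamma(K_n\phi)(w)}\le\sqrt{\gamma_{\theta-n}}\,\|\phi(X_\theta,Y)\|_{n,w}
 +\bigl(\sqrt{\gamma_{\theta-n}}+\sqrt{\gamma_1}\bigr)\|O(X_\theta)\ones_B\|_{n,w}.
\]
By \eqref{eq:gradient} and Minkowski's inequality,
\[
 \sqrt{\Gamma(K_s\phi)(x)}\le\ee^{-2(n-s)}\Bigl(\sqrt{\gamma_{\theta-n}}\,\|\phi(X_\theta,Y)\|_{s,x}+C\|O(X_\theta)\ones_B\|_{s,x}\Bigr).
\]
The assumption on $\phi$ and the lower bound on the entries of $M_s$ imply
\[
 \|O(X_\theta)\ones_B\|_{s,x}^2\le b_*\|O(X_\theta)\|_{s,x}^2\le\frac{4Rb_*}\eps\|\phi(X_\theta,Y)\|_{s,x}^2.
\]
Since $\gamma_{\theta-n}=(2+o(1))\ee^{-4(\theta-n)}$, the claim follows from \eqref{eq:bstar}.

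\smallskip\noindent\emph{Step 3: comparison along an edge.}
For $x\sim y$ and $s\le s_1$, let $Z$ be the set of $z$ with $b_s(x,z)\le b_*$ and $b_s(y,z)\le b_*$. Consider the observation that records $X_\theta$, and also records $Y$ when $X_\theta\in Z$. Let $\mathsf q$ and $\mathsf p$ be its laws given $X_s=x$ and $X_s=y$, respectively. Applying \eqref{eq:lifted} at $x$ to $\phi=\mathsf p/\mathsf q-1$ gives
\[
 \chi^2(\mathsf p\Vert\mathsf q)^2=\bigl(K_s\phi(y)-K_s\phi(x)\bigr)^2\le(4+o(1))\,\ee^{-4(\theta-s)}\chi^2(\mathsf p\Vert\mathsf q).
\]
The same holds with $\mathsf p$ and $\mathsf q$ exchanged. For $r>0$,
\[
 r\log r-r+1\le\frac{(r-1)^2}3+\frac{(r-1)^2}{6r}.
\]
Indeed, the right side minus the left side vanishes to second order at $1$, and its second derivative is $\frac13(2+r^{-3})-r^{-1}\ge0$. Hence
\[
 \D(\mathsf p\Vert\mathsf q)\le\tfrac13\chi^2(\mathsf p\Vert\mathsf q)+\tfrac16\chi^2(\mathsf q\Vert\mathsf p)\le\tfrac12J^*_{\theta-s}+o(1/\bar d).
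\]
By the chain rule for relative entropy,
\[
 I_s(x,y):=\sum_{z\in Z}p_{\theta-s}(y,z)\D\bigl(M_s(y,z)\Vert M_s(x,z)\bigr)
 =\D(\mathsf p\Vert\mathsf q)-\D\bigl(p_{\theta-s}^y\Vert p_{\theta-s}^x\bigr).
\]
These bounds are uniform in $\Lambda_0$, and $X_s$ has law $\pi$. Therefore
\begin{equation}\label{eq:production}
 \E'\sum_{y\sim X_s}I_s(X_s,y)\le\frac{\bar d}2\,\delta_{\theta-s}+o(1).
\end{equation}

\smallskip\noindent\emph{Step 4: integration along the bridge.}
Given $\Lambda_0$ and $X_\theta=z$, the walk jumps from $x$ to a neighbor $y$ at rate $p_{\theta-s}(y,z)/p_{\theta-s}(x,z)$. Under this conditioning, $\mathbf M_s=M_s(X_s,z)$ and $b_s(X_s,z)$ are martingales. It follows that
\begin{equation}\label{eq:ito}
 H(\mathbf M_s)+\int_0^s\sum_{y\sim X_r}\frac{p_{\theta-r}(y,z)}{p_{\theta-r}(X_r,z)}\D\bigl(M_r(y,z)\Vert M_r(X_r,z)\bigr)\dd r
\end{equation}
is a martingale, since $H(M')-H(M)-\nabla H(M)\cdot(M'-M)=-\D(M'\Vert M)$.

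Let $\tau'=\inf\{s:b_s(X_s,X_\theta)>b_*\}$ and $\tau=\tau'\wedge s_1$. Doob's inequality and \eqref{eq:bstar} give $\Pp'(\tau'\le s_1)=o(1)$. Stop \eqref{eq:ito} at $\tau$ and take expectations. A jump to a vertex $y$ with $b_r(y,z)>b_*$ stops the process, so the terms of this kind contribute at most $\log(R/\eps)\,\Pp'(\tau'\le s_1)=o(1)$. By \eqref{eq:production} and \eqref{eq:deficit}, the other terms contribute at most $k+o(1)$. Also $\E'H(\mathbf M_\tau)\le\E'H(\mathbf M_{s_1})+o(1)$. We conclude that
\begin{equation}\label{eq:class-entropy}
 H(Y\mid\Lambda_0,X_\theta)\le H(Y\mid\Lambda_0,X_{s_1},X_\theta)+k+o(1).
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{eq:Ys} and Lemma~\ref{lem:prediction},
\[
 \Pp'(Y\ne Y_{s_1})\le\eps+C\ee^{4(j-s_1)}+o(1).
\]
Fano's inequality bounds the entropy on the right of \eqref{eq:class-entropy} by $\xi+o(1)$, where $\xi\to0$ as $\eps\to0$ and $s_1\to\infty$ with $R$ fixed. Jensen's inequality gives $\Col(Y)\ge\exp(-H(Y\mid\Lambda_0,X_\theta))$. Since $\Pp'(Y\ne c(\Lambda_\theta))\le\eps+o(1)$,
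\[
 \Col(c(\Lambda_\theta))\ge\ee^{-k-\xi}-2\eps-o(1).
\]
The average of the left side over all maps $c$ is at most $\Col(\Lambda_\theta)+1/R$. Let $\bar d\to\infty$, then $\eps\to0$ and $s_1\to\infty$, and finally $R\to\infty$.
\end{proof}

\section{The structure theorem}\label{sec:proof}
The threshold $1/2$ enters only in this section, where we select one label over each vertex by majority.

\begin{proposition}\label{prop:coordinate}
Fix $\eta>0$. Along any sequence of graphs satisfying $\CD(2,\infty)$ with $\bar d\to\infty$ and $|V|\ge(\frac12+\eta)2^{\bar d}$, there are functions $h:V\to\{\pm1\}$ with $\ee^{12}\Var(P_3h)\to1$.
\end{proposition}
\begin{proof}
Here $\ee^{-k}\ge\frac12+\eta$, so \eqref{eq:standing} holds. By a diagonal argument, choose integers $j_0\to\infty$ so slowly that $j_0\le T/2$ and Proposition~\ref{prop:holonomy} holds uniformly for the integers $j\in[j_0,2j_0]$. For functions on $\cL$ we use the inner product $\langle F,F'\rangle=|V|^{-1}\sum_\lambda F(\lambda)F'(\lambda)$ and the corresponding norms.

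Draw $\Lambda_0$ according to $\Pp'$, and put
\[
 U_j=|V|\,\tilde p_{T+j}(\Lambda_0,\cdot),\qquad\rho_j=|V|\,p_{T+j}(X_0,\cdot).
\]
We also regard $\rho_j$ as a function on $\cL$, through the underlying vertex. By \eqref{eq:fiber}, the sum of $U_j$ over the labels over $z$ is at most $\rho_j(z)$. The state $\dagger$ contributes $o(1)$ to $\Col(\Lambda_{T+j})$ by Lemma~\ref{lem:survival}. Thus
\[
 \E'\langle U_j,U_j/\rho_j\rangle\ge\tfrac12+\eta-o(1).
\]
By \eqref{eq:mixing} and Pinsker's inequality, $r_j:=\E_\pi|\rho_j-1|$ satisfies $\E'r_j=o(1)$ for $j\ge j_0$.

Define $F_{j_0}=U_{j_0}/\max\{1,\rho_{j_0}\}$ and $F_j=\tilde P_{j-j_0}F_{j_0}$. By \eqref{eq:fiber} and symmetry, $F_j\ge0$ sums to at most $1$ over each vertex, and $\|U_j-F_j\|_1\le r_{j_0}$. Since $U_j/\rho_j\le1$ and $F_j\le1$,
\[
 \langle U_j,U_j/\rho_j\rangle\le\langle F_j,U_j/\rho_j\rangle+r_{j_0}\le\langle F_j,U_j\rangle+r_j+r_{j_0}\le\|F_j\|_2^2+r_j+2r_{j_0}.
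\]
The numbers $\|F_j\|_2^2$ lie in $[0,1]$ and decrease, with decrements $\langle F_j,(I-\tilde P_2)F_j\rangle$. For some $j\in[j_0,2j_0)$ the expected decrement is at most $1/j_0$. For this $j$, the event $\|F_j\|_2^2\ge\frac12+\frac\eta2$ has probability at least $\frac\eta2-o(1)$. By Markov's inequality, we can fix $\Lambda_0$ so that $F=F_j$ satisfies
\begin{equation}\label{eq:F}
 \|F\|_2^2\ge\tfrac12+\tfrac\eta2,\qquad\langle F,(I-\tilde P_2)F\rangle=o(1).
\end{equation}

For each vertex $z$, choose a label $\lambda(z)$ over $z$ at which $F$ is largest. Let $h(z)$ be its sign component, and put $a(z)=(F(\lambda(z))-\frac12)_+$. The sum of $F^2$ over $z$ is at most $F(\lambda(z))$, so $\E_\pi a\ge\eta/2$. Moreover, $(F-\frac12)_+$ vanishes except on the labels $\lambda(z)$.

Start the process of Section~\ref{sec:transport} afresh from $\lambda(X_0)$, with $X_0$ distributed according to $\pi$. Let $\Omega=\{\Lambda_2=\lambda(X_2)\}$. As $\tilde P_2$ is symmetric and sub-Markov, replacing $F$ by $(F-\frac12)_+$ does not increase the quadratic form in \eqref{eq:F}. Hence
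\[
 \E_\pi a^2-o(1)\le\E[a(X_0)a(X_2);\Omega]\le\E[a(X_0)a(X_2)]\le\E_\pi a^2-(1-\ee^{-4})\Var a.
\]
It follows that $\Var a=o(1)$ and $\E[a(X_0)a(X_2);\Omega^c]=o(1)$. Since $\E_\pi a\ge\eta/2$, the event $\Omega$ has probability $1-o(1)$.

On $\Omega$ we have $h(X_2)=\sigma_2$. On the other hand, $\sigma$ changes sign at rate one, so $\E[\sigma_2\mid X_0]=\ee^{-4}h(X_0)$. Therefore $P_2h-\ee^{-4}h$ tends to zero in $L^1(\pi)$. Being bounded, it tends to zero in $L^2(\pi)$. So the spectral measure of $h$ for $-L$ converges weakly to the unit mass at $2$, and $\ee^{12}\Var(P_3h)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:coordinate} and Theorem~\ref{thm:splitting}, there is $D=D(\eta)$ such that every graph satisfying the hypotheses with $\bar d>D$ has the form $K_2\bx G'$. Testing the curvature condition on functions that are constant along $K_2$ shows that $G'$ satisfies $\CD(2,\infty)$. It has $|V|/2$ vertices and average degree $\bar d-1$, so its volume ratio equals that of $G$. Repeating the argument, we reach $G\cong H_n\bx G'$, where $G'$ satisfies $\CD(2,\infty)$ and has average degree at most $D$. By \eqref{eq:bishop}, $G'$ has at most $2^D$ vertices. Let $\mathcal F_\eta$ consist of all graphs of at most this size that satisfy $\CD(2,\infty)$.
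\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The graphs $H_n\bx G'$ and $G'$ have the same volume ratio, so the second assertion follows from Theorem~\ref{thm:main}. In particular, the value $1$ is isolated. By \eqref{eq:bishop}, only hypercubes attain it.
\end{proof}

\section{Application to \texorpdfstring{$(0,2)$}{(0,2)}-graphs and sharpness}\label{sec:02}

\begin{proof}[Proof of Corollary~\ref{cor:02}]
We first check that a $(0,2)$-graph of degree $d$ satisfies $\CD(2,\infty)$. Suppose $f(x)=0$, and put $S_1=\sum_{y\sim x}f(y)$ and $S_2=\sum_{y\sim x}f(y)^2$. Expanding the definition gives
\[
 4\Gamma_2(f)(x)=\sum_{y\sim x}\sum_{z\sim y}(f(z)-2f(y))^2+2S_1^2-2dS_2.
\]
The terms with $z=x$ sum to $4S_2$. The other terms come in pairs, one for each $\{y,y'\}\subseteq N(x)$, in which $z$ is the second common neighbor of $y$ and $y'$. Each pair contributes at least $2(f(y)-f(y'))^2$, and these bounds sum to $2dS_2-2S_1^2$. Thus $\Gamma_2(f)(x)\ge S_2=2\Gamma(f)(x)$.

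Theorem~\ref{thm:main} now applies. A Cartesian factor of a $(0,2)$-graph is again a $(0,2)$-graph, which completes the proof.
\end{proof}

\begin{example}\label{ex:sharp}
For $d\ge5$, the folded cube is obtained from $H_d$ by identifying antipodal vertices. It is a $(0,2)$-graph of degree $d$ with $2^{d-1}$ vertices. Its Laplacian eigenvalues are multiples of $4$, whereas a factor $K_2$ would give the eigenvalue $2$. So Theorem~\ref{thm:main} and Corollary~\ref{cor:02} both fail for $\eta=0$.

Next, join each point of the Fano plane to the four lines that do not contain it. The result is a $(0,2)$-graph $G_0$ of degree $4$ with $14$ vertices. For every $d\ge4$, the product $H_{d-4}\bx G_0$ is a $(0,2)$-graph of degree $d$ with $\frac78\,2^d$ vertices. Hence nontrivial factors do occur in Theorem~\ref{thm:main}, and $\eps_0\le1/8$ in Corollary~\ref{cor:gap}. We do not know whether $1/8$ is the optimal value.
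\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:small}}\label{sec:small}
Suppose that $\cE(v)\le As$ and $\pi(v=1)>s/A$, so that $s>0$. It suffices to show that
\begin{equation}\label{eq:loglog}
 \log\log(\ee/s)\le CA^2.
\end{equation}
Put $u_t=P_t(v^2)$, which takes values in $(0,1]$ for $t>0$. For every $f$, Cauchy--Schwarz over the edges and \eqref{eq:gradient} give
\begin{equation}\label{eq:fisher}
 \cE(u_t,f)^2=\cE(v^2,P_tf)^2\le4\cE(v)\,\E_\pi\bigl[v^2\Gamma(P_tf)\bigr]\le4\ee^{-4t}\cE(v)\,\E_\pi\bigl[u_t\Gamma(f)\bigr].
\end{equation}

We apply this to $f=\Phi(u_t)$, where $\Phi(a)=-\log\ell(a)$ and $\ell(a)=\log(\ee/a)$. Let $a\le b$ be the values of $u_t$ at the two ends of an edge. By \eqref{eq:reverse} and $v^4\le v^2$, we have $(b-a)^2\le a/t$. So $b\le(1+t^{-1/2})\sqrt a$, and therefore
\[
 \ell(a)\le c_t\,\ell(b),\qquad c_t=2+2\log(1+t^{-1/2}).
\]
This implies
\begin{equation}\label{eq:Phi}
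 0\le\Phi(b)-\Phi(a)\le c_t'\,\frac{b-a}{a+b},\qquad c_t'=3\max\{1,\log c_t\}.
\end{equation}
Indeed, if $a\ge b/2$, we use $0<\Phi'(w)\le1/w$. If $a<b/2$, the fraction exceeds $1/3$, and $\Phi(b)-\Phi(a)\le\log c_t$.

Let $I_t=\cE(u_t,\Phi(u_t))\ge0$. Summing over the edges and using \eqref{eq:Phi}, we obtain $\E_\pi[u_t\Gamma(\Phi(u_t))]\le c_t'I_t/2$. Then \eqref{eq:fisher} yields
\[
 I_t\le2c_t'\ee^{-4t}\cE(v),\qquad\text{and hence}\qquad\int_0^\infty I_t\dd t\le CAs.
\]

Finally, put $\Psi(a)=\int_0^a\log\ell(w)\dd w$. Then $\frac{\dd}{\dd t}\E_\pi\Psi(u_t)=I_t$. As $t\to\infty$, the function $u_t$ converges to the constant $m=\E_\pi v^2\in[s/A,s]$. Since $\ell$ is decreasing,
\[
 \frac sA\log\log(\ee/s)\le\Psi(m)=\E_\pi\Psi(v^2)+\int_0^\infty I_t\dd t\le s\Psi(1)+CAs.
\]
This proves \eqref{eq:loglog}.\qed

\begin{thebibliography}{99}
\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.
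\bibitem{CheegerColding} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.
\bibitem{ChowKoirala} B. Chow and R. Koirala, \emph{The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.
\bibitem{Colding} T. H. Colding, \emph{Shape of manifolds with positive Ricci curvature}, Invent. Math. \textbf{124} (1996), 175--191.
\bibitem{CoverThomas} T. M. Cover and J. A. Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.
\bibitem{CLP} D. Cushing, S. Liu and N. Peyerimhoff, \emph{Bakry--\'Emery curvature functions on graphs}, Canad. J. Math. \textbf{72} (2020), 89--143.
\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, \emph{Entropy estimates and volume rigidity for graphs with positive Bakry--\'Emery curvature}, arXiv:2610.23417.
\bibitem{DLZbundle} Y. Ding, S. Liu and C. Zhou, \emph{Regular Lichnerowicz-sharp graphs are hypercube bundles}, arXiv:2606.08006.
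\bibitem{DLZsharp} Y. Ding, S. Liu and C. Zhou, \emph{Structure theorems for Lichnerowicz-sharp graphs}, arXiv:2608.24754.
\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, \emph{Boolean functions whose Fourier transform is concentrated on the first two levels}, Adv. in Appl. Math. \textbf{29} (2002), 427--437.
\bibitem{Ge} J. Ge, \emph{Heat kernel geometry and Gromov's volume growth conjecture}, arXiv:2608.13553.
\bibitem{LinYau} Y. Lin and S.-T. Yau, \emph{Ricci curvature and eigenvalue estimate on locally finite graphs}, Math. Res. Lett. \textbf{17} (2010), 343--356.
\bibitem{LMP} S. Liu, F. M\"unch and N. Peyerimhoff, \emph{Rigidity properties of the hypercube via Bakry--\'Emery curvature}, Math. Ann. \textbf{388} (2024); arXiv:1705.06789.
\bibitem{LiuZhou} S. Liu and C. Zhou, \emph{Quantitative Obata's theorem in discrete setting}, arXiv:2508.20815.
\bibitem{MBO} B. Merriman, J. K. Bence and S. J. Osher, \emph{Motion of multiple junctions: a level set approach}, J. Comput. Phys. \textbf{112} (1994), 334--363.
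\bibitem{Mulder} H. M. Mulder, \emph{$(0,\lambda)$-graphs and $n$-cubes}, Discrete Math. \textbf{28} (1979), 179--188.
\bibitem{Ollivier} Y. Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. \textbf{256} (2009), 810--864.
\bibitem{Perelman} G. Perelman, \emph{Manifolds of positive Ricci curvature with almost maximal volume}, J. Amer. Math. Soc. \textbf{7} (1994), 299--305.
\bibitem{SalezYoussef} J. Salez and P. Youssef, \emph{Intrinsic regularity in the discrete log-Sobolev inequalities}, preprint, 2025.
\end{thebibliography}
\end{document}
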